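# One union bound for LRPC decoding over ℤ/pʳ: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renner, Puchinger, Wachter-Zeh, Hollanti and Freij-Hollanti state a lower bound on the success probability of the decoder for low-rank parity-check (LRPC) codes over ℤ/pʳ. As stated, their theorem is false: some matrices satisfy all its hypotheses and make the decoder fail on every error of rank 2. We give a short, self-contained proof of a corrected theorem.

Their bound holds, with a smaller error term, for a random parity-check matrix. For a fixed matrix, we determine the success probability up to that error term, and we give a row-span condition under which their bound holds to first order. A single union bound over the residue field replaces the whole analysis of the product and intersection conditions.

## 1. The published claim

### Setting

Let $q=p^r$ and $R=\mathbb Z/q$. Let $S=R[z]/(h)$, where $h$ is monic of degree $m$ and irreducible modulo $p$. A bar denotes reduction modulo $p$, so $\bar S=\mathbb F_{p^m}$. An element of $S$ is a unit exactly when its reduction is nonzero.

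For $R$-submodules $A,B\subseteq S$, let $AB$ be the span of all products. We write $\dim A=\dim_{\mathbb F_p}\bar A$ for the free rank.

Fix a free submodule $F\subseteq S$ with basis $f_1,\dots,f_\lambda$. Let $0<k<n$ and $N=n-k$. The code is the kernel of a matrix
$$H=f_1H_1+\dots+f_\lambda H_\lambda,\qquad H_\ell\in R^{N\times n}.$$
In [1], $H$ must also have rank $N$, which our proof does not need. Let $H_{\rm ext}\in R^{\lambda N\times n}$ be the stack of the $H_\ell$. Following [1], $H$ has

- the *unique-decoding property* if $\bar H_{\rm ext}$ has rank $n$;
- the *maximal-row-span property* if the entries of each row span $F$;
- the *unity property* if every entry of every $H_\ell$ is zero or a unit.

The *support* $E$ of an error $e\in S^n$ is the $R$-span of its entries. Let $1\le t\le\min(m,n)$, and let $e$ be uniform among the vectors with free support of dimension $t$. Given $c+e$, where $c$ is a codeword, the decoder [1, Algorithm 1] works as follows.

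1. Compute $s=H(c+e)=He$ and the span $\Sigma$ of its entries. Abort if $\dim\Sigma<\lambda t$.
2. Compute $E'=\bigcap_\ell f_\ell^{-1}\Sigma=\{x:xF\subseteq\Sigma\}$. Abort if $\dim E'>t$ or $\dim E'F<\lambda t$.
3. Solve $He'=s$ with the entries of $e'$ in $E'$, and return $c+e-e'$.

Let $P$ be the probability that the output is $c$. It does not depend on $c$, since $s$ does not.

### The claim

Put
$$\pi=\prod_{i=0}^{\lambda t-1}(1-p^{i-N}),\qquad T(d)=t\sum_{j=1}^{r}\bigl(p^{j\beta}-p^{(j-1)\beta}\bigr)p^{j(dt-m)}.$$
The main theorem of [1], Theorem 15, assumes that $\lambda t<m$ and that $H$ has the maximal-row-span and unity properties. It also assumes that every ring $R'$ with $R\subsetneq R'\subseteq S$ has more than $q^\lambda$ elements. It claims
$$P\ \ge\ \pi-T(\lambda)-T\bigl(\lambda(\lambda+1)/2\bigr).\tag{1}$$

The statement needs four comments.

- The printed formula has $1-\pi$ in place of $\pi$. This is a slip in copying from Theorem 11 of [1].
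- The statement does not define $\beta$. Everything below holds for any fixed $\beta\ge1$.
- The unique-decoding property is assumed implicitly, through Theorem 5 of [1].
- For $r\ge2$, "ring" must mean "Galois subring", since $R+p^{r-1}zR$ is a subring with only $pq$ elements. On either reading the hypothesis implies $\gcd(m,\lambda)=1$, because $S$ has a Galois subring of size $q^d$ for every $d\mid m$.

### The claim is false

Take any $p$ and $r$, a large prime $m$, and $N\ge4$. Let $\lambda=t=2$, $F=\langle1,z\rangle$, $n=N+1$ and
$$H=(\,I_N\mid z\mathbf 1\,),$$
where $\mathbf 1$ is the all-ones column. This matrix has rank $N$, and each row spans $F$. All coefficients are $0$ or $1$, and every standard basis vector is a row of $H_{\rm ext}$. So all the hypotheses hold.

However, $s_i=e_i+ze_n$, so $\Sigma\subseteq E+Rze_n$ and $\dim\Sigma\le3<\lambda t$. The decoder always aborts, and $P=0$. As $m\to\infty$, the right side of (1) tends to $\pi$, and the printed version tends to $1-\pi$. Both are positive.

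The gap is in the proof of [1, Theorem 11]. It shows that each entry of a certain matrix is uniform and concludes that the matrix is uniform. The entries need not be independent. Our example is a variant of [1, Remark 12], which the maximal-row-span property was meant to exclude.

## 2. The corrected theorem

Let $X\in R^{n\times t}$ be uniform subject to $\operatorname{rank}\bar X=t$, and put
$$M=(H_1X\mid\dots\mid H_\lambda X),\qquad \rho(H)=\Pr[\operatorname{rank}\bar M=\lambda t].$$
Also put
$$\delta=p^{(2\lambda-1)t-m},\qquad \sigma=\sum_{i=0}^{\lambda t-1}p^{i-N}.$$

Say that $H$ has the **strong row-span property** if $\sum_\ell a_\ell\bar H_\ell$ has rank $N$ for every nonzero $a\in\mathbb F_p^\lambda$.

Equivalently, every row combination $y^\top H$ with $y\in R^N$ and $\bar y\ne0$ spans $F$. Indeed, both conditions say that $\bar y^\top\sum_\ell a_\ell\bar H_\ell\neq0$ for all nonzero $\bar y$ and $a$. The maximal-row-span property tests only the standard basis vectors $y$. By a union bound over $(\bar y,a)$, at most a fraction $p^{\lambda-k}$ of all $H\in F^{N\times n}$ lack the strong property.

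> **Theorem.** Let $\gcd(m,\lambda)=1$, and let $H$ have the unique-decoding property.
>
> **(a)** For every fixed $H$, we have $\rho(H)-\delta\le P\le\rho(H)$.
>
> **(b)** If $H$ is uniform among the matrices in $F^{N\times n}$ with the unique-decoding property, and independent of $e$, then $P\ge\pi-\delta$. The same bound holds for every fixed $H$ when $n=\lambda N$.
>
> **(c)** If $H$ is fixed and has the strong row-span property, then $P\ge1-\sigma-\delta$. If moreover $\lambda=2$, then $P\ge\pi-\delta$.

### Comparison with (1)

We have $2\lambda-1\le\lambda(\lambda+1)/2$. Hence $\delta$ is at most the single term $j=1$ of $T(\lambda(\lambda+1)/2)$. **So $P\ge\pi-\delta$ implies (1).** The unity property is not needed, and the hypothesis on $m$ is weaker.

Part (a) recovers (1) for all coefficient matrices for which it is valid. To see this, fix $t$ and the $H_\ell$. The number $\rho(H)$ depends on neither $m$ nor $F$. If (1) holds for arbitrarily large admissible $m$, the upper bound in (a) forces $\rho(H)\ge\pi$. The lower bound then gives (1) for every admissible $m$ and every $F$.

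For $\lambda\ge3$, part (c) has $1-\sigma$ in place of $\pi$. In the nontrivial range $\lambda t\le N$, these differ by at most $\sigma^2/2$. Section 4 shows that $\pi$ itself would be false there.

### Previous proofs, and what is new

LRPC codes and their decoder are due to Gaborit, Murat, Ruatta and Zémor [6]. The usual analysis treats three conditions separately: $\dim EF=\lambda t$ (product), $\Sigma=EF$ (syndrome) and $E'=E$ (intersection).

- Over fields, Aragon et al. [4] use an induction on $t$, the square $F^2$, and the observation that the multipliers of $F$ form a subfield. They reach the exponent $(2\lambda-1)t-m$ under an extra hypothesis on $F$.
- The paper [1] carries the $F^2$ argument over to $\mathbb Z/p^r$. It adds a count stratified by valuation and a count of matrices by Smith normal form. Renner, Neri and Puchinger [2] extend the analysis to Galois rings and non-free errors.
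- Kamche et al. [3] treat finite commutative rings and compute free ranks in the residue field. They reduce the three conditions to two, and use an additional "square property" of $F$.
- The simplest analysis I know is that of Burle and Otmani [5], for fields and random $H$. They apply a union bound over linear relations twice, for the product and for the intersection, and obtain the exponent $(2\lambda-1)t-m$. They also explain why a random $H$ gives a uniform syndrome.

The intersection argument of [5] uses two fixed basis elements of $F$. That does not suffice for every $F$ allowed in [1]. For example, if $F=\langle1,z,z^2\rangle$, then $EF\cap z^{-1}EF$ contains $zE$.

I use the subfield observation of [4], and the union bound over relations and the averaging over $H$ from [5]. The new step is to **choose the multiplier in $F$ separately for each candidate element of $E'\setminus E$**. One family of linear forms over the residue field then handles both the product and the intersection condition, for every $F$ and every $r$. This removes the module $F^2$, the induction on the support, and all counting over the ring. To my knowledge, the counterexample and the fixed-matrix bounds (a) and (c) are also new.

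## 3. Proof

We use three elementary facts.

- **(F1)** A matrix over $R$ whose reduction has full column rank has a left inverse. Indeed, one of its maximal minors is a unit.
- **(F2)** Elements of $S$ are independent over $R$ if and only if their reductions are independent over $\mathbb F_p$. "If" follows from (F1). For "only if", multiply a relation modulo $p$ by $p^{r-1}$.
- **(F3)** If an event $A$ implies an event $B$, then $\Pr[A\mid B]\ge\Pr[A]$.

Dividing $H$ and all the $f_\ell$ by the unit $f_1$ changes neither the $H_\ell$ nor the decoder's output. So assume $f_1=1$, and write $F=R\oplus G$ with $G=\langle f_2,\dots,f_\lambda\rangle$.

Sample the error as $e=X\varepsilon$. Here $X$ is as in Section 2, and $\varepsilon\in S^t$ is drawn independently and uniformly among the $R$-independent tuples. The entries of $\varepsilon$ are then a basis of $E$, by (F1). This gives the correct distribution, since each admissible $e$ arises exactly $|GL_t(R)|$ times, once for each ordered basis of its support.

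Let $w$ be the stack of $f_1\varepsilon,\dots,f_\lambda\varepsilon$. Its entries span $EF$, and
$$s=\sum_\ell H_\ell X\,f_\ell\varepsilon=Mw.\tag{2}$$

### The union bound

Suppose $\alpha\in\bar S$ satisfies $\alpha\bar F\subseteq\bar F$. Then $\bar F$ is a vector space over the field $\mathbb F_p(\alpha)$. The degree of this field divides both $\lambda$ and $m$, so $\alpha\in\mathbb F_p$.

Every nonzero $a\in\bar G^{\,t}$ has an entry outside $\mathbb F_p$. We can therefore fix $g_a\in\bar F$ with $g_aa\notin\bar F^{\,t}$. Put $g_0=1$. Call $\varepsilon\in S^t$ **good** if
$$(g_aa-b)\cdot\bar\varepsilon\ne0\qquad\text{for all }(a,b)\in\bar G^{\,t}\times\bar F^{\,t}\text{ with }(a,b)\ne(0,0),\tag{3}$$
where $u\cdot v=\sum_i u_iv_i$.

There are fewer than $p^{(2\lambda-1)t}$ such pairs. Each vector $g_aa-b$ is nonzero, so a uniform element of $S^t$ violates each condition with probability $p^{-m}$. It is therefore good with probability at least $1-\delta$.

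The conditions with $a=0$ say that the entries of $\bar w$ are independent. In particular, a good tuple is independent. By (F3), our $\varepsilon$ is also good with probability at least $1-\delta$.

### Proof of (a)

If $\operatorname{rank}\bar M<\lambda t$, then $\dim\Sigma<\lambda t$ by (2), and the decoder aborts. Thus $P\le\rho(H)$.

For the lower bound, it suffices to show that decoding succeeds when $\varepsilon$ is good and $\operatorname{rank}\bar M=\lambda t$. We follow the three steps of the decoder.

*Step 1.* By (F2), the entries of $w$ are a basis of $EF$. By (F1), $M$ has a left inverse. So (2) gives $\Sigma=EF$, which has dimension $\lambda t$.

*Step 2.* Since $1\in F$, we have $E\subseteq E'\subseteq EF=E+EG$. Suppose $E'\ne E$. Then $E'$ contains $u\cdot\varepsilon$ for some nonzero $u\in G^t$. After multiplying by a power of $p$, we may assume that $u=p^{r-1}v$, with $v\in G^t$ and $a:=\bar v\ne0$.

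Lift $g_a$ to $g\in F$, and put $y=g\,(v\cdot\varepsilon)$. By the definition of $E'$,
$$p^{r-1}y=g\,(u\cdot\varepsilon)\in EF.$$
So $y$ and the entries of $w$ are dependent over $R$. But (3) says that $\bar y\notin\overline{EF}$, so they are independent by (F2). This contradiction shows that $E'=E$, and both tests of Step 2 pass.

*Step 3.* The vector $e$ is a solution. Any other solution differs from it by some $Y\varepsilon$, with $Y\in R^{n\times t}$ and $(H_1Y\mid\dots\mid H_\lambda Y)\,w=0$. The entries of $w$ are independent, so $H_{\rm ext}Y=0$. Then $Y=0$ by the unique-decoding property and (F1). ∎

It remains to estimate $\rho(H)$. This involves only $\mathbb F_p$, so in the next two proofs we drop the bars.

### Proof of (b)

The matrix $Z=H_{\rm ext}X$ is uniform among the $\lambda N\times t$ matrices of rank $t$. For random $H$, this holds because the law of $Z$ is invariant under $GL_{\lambda N}(\mathbb F_p)$, which is transitive on those matrices. For $n=\lambda N$, it holds because $H_{\rm ext}$ is invertible.

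The matrix $M$ consists of the $\lambda$ blocks of $Z$ placed side by side. If $Z$ were uniform among all matrices, $M$ would be too. Each column would then avoid the span of the earlier ones with total probability $\pi$. Since $\operatorname{rank}M=\lambda t$ implies $\operatorname{rank}Z=t$, (F3) gives $\Pr[\operatorname{rank}M=\lambda t]\ge\pi$. Now apply (a), averaging over $H$ if it is random. ∎

### Proof of (c)

Since $\operatorname{rank}M=\lambda t$ implies $\operatorname{rank}X=t$, (F3) lets us take the columns $x_1,\dots,x_t$ of $X$ to be independent uniform random vectors.

A nontrivial combination of the columns of $M$ has the form
$$\sum_i\Bigl(\sum_\ell a_{i\ell}H_\ell\Bigr)x_i.$$
At least one matrix in parentheses is surjective, so the combination is uniform in $\mathbb F_p^N$. It vanishes with probability $p^{-N}$. There are $(p^{\lambda t}-1)/(p-1)$ combinations up to scalars, so $\rho(H)\ge1-\sigma$.

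Now let $\lambda=2$. We may assume $2t\le N$, since otherwise $\pi=0$. Suppose $x_1,\dots,x_i$ have produced $2i$ independent columns, with span $W$, and put $\theta=p^{2i-N}$. The next two columns destroy independence exactly when $x_{i+1}$ lies in one of the $p+1$ subspaces
$$V_{(a_1:a_2)}=\{x:(a_1H_1+a_2H_2)x\in W\}.$$
Each has density $\theta$. All contain $V_{(1:0)}\cap V_{(0:1)}$, which has density at least $\theta^2$. Their union therefore has density at most
$$(p+1)\theta-p\theta^2=1-(1-\theta)(1-p\theta).$$
Multiplying the complementary probabilities over $i=0,\dots,t-1$ gives $\rho(H)\ge\pi$. Both claims now follow from (a). ∎

## 4. Sharpness of part (c)

**For $\lambda=2$ and $p^k>2$, the strong row-span property is necessary.** Suppose that $H$ has the unique-decoding property but not the strong row-span property, and take $t=1$.

The $p+1$ kernels of the matrices $a_1\bar H_1+a_2\bar H_2$ meet pairwise in $0$. All have dimension at least $k$, and one has dimension at least $k+1$. Since $(p-1)p^k\ge p+1$,
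$$1-\rho(H)\ \ge\ \frac{2p^{k+1}-p-1}{p^n-1}\ >\ (p+1)p^{-N}\ \ge\ 1-\pi.$$
By (a), the bound (1) fails for all large admissible $m$.

**For $\lambda=3$, one cannot replace $1-\sigma$ by $\pi$.** Take $q=2$, $N=3$, $n=8$ and $t=1$. Let $B_1,\dots,B_8$ be a basis of the trace-zero $3\times3$ matrices over $\mathbb F_2$, and let column $j$ of $H$ be $B_j(f_1,f_2,f_3)^\top$.

The unique-decoding property holds because the $B_j$ are independent. The strong row-span property holds because a trace-zero matrix can send a given nonzero vector to any vector.

Here $M$ is a uniform nonzero trace-zero matrix. The invertible ones have characteristic polynomial $x^3+1$ or $x^3+x+1$. They form two conjugacy classes of $GL_3(\mathbb F_2)$, of sizes $168/3=56$ and $168/7=24$. Hence $\rho(H)=80/255<21/64=\pi$. By (a), $P<\pi-\delta$ for large admissible $m$.

## 5. Galois rings and non-free errors

The same proof covers the wider setting of [2]. If $R$ is a Galois ring with residue field $\mathbb F_Q$, replace $\mathbb F_p$ by $\mathbb F_Q$, and replace $p$ by $Q$ in all counts and probabilities.

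For non-free errors, use the decoder of [2], which omits the dimension tests. Fix $D=\operatorname{diag}(p^{d_1},\dots,p^{d_t})$ with $0\le d_i<r$, and take $e=XD\varepsilon$. The law of the coordinate matrix of $e$ is invariant under $GL_n(R)\times GL_m(R)$. So $e$ is uniform among the errors with Smith form $D$. Its support $E=\langle p^{d_i}\varepsilon_i\rangle$ lies in the free module $\hat E=\langle\varepsilon_i\rangle$.

Suppose $\varepsilon$ is good and $\operatorname{rank}\bar M=\lambda t$. A left inverse of $M$ again gives $\Sigma=EF$. Step 2, applied to $\hat E$, gives
$$E\subseteq E'\subseteq\hat E\cap EF=E,$$
where the last equality follows by comparing coordinates in the basis $f_\ell\varepsilon_i$ of $\hat EF$. Step 3 shows that $H$ is injective on $\hat E^{\,n}$. So decoding succeeds, and all the lower bounds of the Theorem hold for these errors too.
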